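\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[A short proof of the cover formula]
{A short proof of the cover formula for the random assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider an $m$ by $n$ matrix with zeros in prescribed positions and
independent exponential variables of mean 1 elsewhere. The cover formula
of Linusson and W\"astlund gives the expected minimum sum of $k$ entries
in distinct rows and columns, and contains the formulas of Parisi and of
Coppersmith and Sorkin. We prove it by a double count. We hide the row of
every nonzero entry, and look it up only when the current optimum needs
that entry. The number of lookups is a coupon collector's waiting time,
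and its mean is also $m$ times the sum of the expected marginal costs of
the columns.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $1\le k\le\min(m,n)$. A \emph{$k$-assignment} in an $m$ by $n$ matrix
is a choice of $k$ positions in distinct rows and distinct columns. Its
\emph{cost} is the sum of the chosen entries, and it is \emph{optimal} if
this cost is least possible. In a \emph{standard random assignment
problem} (standard RAP) $P$, the entries in a given set $Z$ of positions
are zero, and the others are independent and exponential with mean 1. We
write $E(P)$ for the expected cost of an optimal $k$-assignment.

We give a new proof of three theorems of Linusson and W\"astlund
\cite{LW04}. The first two were proved independently by Nair, Prabhakar
and Sharma \cite{NPS05}.

\begin{Thm}[Parisi's formula, conjectured in \cite{P98}]\label{T:Parisi}
If $Z=\emptyset$ and $k=m=n$, then
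\[
E(P)=1+\frac14+\frac19+\dots+\frac1{k^2}.
\]
\end{Thm}

\begin{Thm}[The Coppersmith--Sorkin formula, conjectured in \cite{CS99}]
\label{T:CS}
If $Z=\emptyset$, then
\begin{equation}\label{eq:CS}
E(P)=\sum_{\substack{i,j\ge0\\ i+j<k}}\frac1{(m-i)(n-j)}.
\end{equation}
\end{Thm}

\begin{Thm}[The cover formula, conjectured in \cite{LW00}]\label{T:cover}
For every standard RAP,
\begin{equation}\label{eq:cover}
E(P)=\frac1{mn}\sum_{\substack{i,j\ge0\\ i+j<k}}
\frac{d_{i,j}(P)}{\binom{m-1}{i}\binom{n-1}{j}},
\end{equation}
where $d_{i,j}(P)$ counts the partial $(k-1)$-covers of $Z$ that consist of
$i$ rows and $j$ columns (see Section \ref{SS:covers}).
\end{Thm}

Theorem \ref{T:cover} is the main theorem, and it implies the other two.
If $Z=\emptyset$, then $d_{i,j}(P)=\binom mi\binom nj$ for $i+j<k$, which
turns \eqref{eq:cover} into \eqref{eq:CS}. If moreover $k=m=n$, then
\eqref{eq:CS} is the sum of $1/(ab)$ over $1\le a,b\le k$ with $a+b>k$. In
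passing from $k-1$ to $k$ we gain the terms with $\max(a,b)=k$ and lose
those with $a+b=k$, so the sum grows by
\[
\frac1{k^2}+\frac2k\sum_{a=1}^{k-1}\frac1a
-\sum_{a=1}^{k-1}\frac1{a(k-a)}=\frac1{k^2}.
\]
This gives Theorem \ref{T:Parisi}, and with it the limit $\pi^2/6$ as
$k\to\infty$.

\subsection{Outline of the proof}

We represent the matrix by a bipartite multigraph, and detach every edge
of positive cost from its row. As long as the optimal assignment contains
a detached edge, we put one such edge back. Section \ref{S:merge} shows
that a row which has received an edge in this way is used by every later
optimum.

In Section \ref{S:reveal} we compute the expected number of steps in two
ways. The procedure stops exactly when the rows that have received edges
cease to form a partial $(k-1)$-cover, and these rows are independent and
uniform. On the other hand, an edge is put back exactly when its cost is
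below the marginal cost of its column. Equating the two answers gives a
recursion in $k$, which we solve in Section \ref{S:cover}. The only outside
tools are K\"onig's theorem and two basic properties of the Poisson
process. Section \ref{S:further}, which the proof does not depend on,
contains a shortcut for $Z=\emptyset$ and the extension to weighted rows
and columns.

\subsection{Background}

The limit $\pi^2/6$ was predicted by M\'ezard and Parisi \cite{MP85} and
proved by Aldous \cite{A01}. The original proof of the cover formula
\cite{LW04} finds the probability that a row without zeros is used, by
means of a measure preserving involution. It deduces the formula for large
$m$ or $n$, and reaches the remaining cases through a rationality theorem.

Buck, Chan and Robbins \cite{BCR02} connected the problem to an urn model
and conjectured a weighted formula, which was proved in \cite{LW03,W05}.
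This work also gave a much simpler proof of Theorem \ref{T:cover}. The
argument in \cite{LW03} still passes through the probability that a row is
used, which it obtains by induction over matrix reductions by extremal
optimal covers. For $Z=\emptyset$ there is W\"astlund's short proof
\cite{W09}, based on an extra row whose weight tends to zero. That method
has recently been extended to the moment generating function \cite{W26}.

Several of our ingredients come from these papers and their successors.
The exchange along alternating paths in Lemma \ref{L:merge} is the one
behind the nesting lemma of \cite{BCR02}, and our coupon collector is the
urn of \cite{BCR02}, sampled with replacement. The recursion
\eqref{eq:rec} is that of \cite{W09} when $Z=\emptyset$, and close
relatives of it appear in \cite{LW03,LW04}. Poisson multiple edges, and the
idea of computing a tentative optimum from edges whose costs are known but
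whose endpoints are not, come from W\"astlund's work on the complete graph
and the traveling salesman problem \cite{W08,W10}.

What we add is Lemma \ref{L:merge} in its present form and the double
count of revealed edges. With these, the proof of the cover formula needs
no probability that a row is used, no matrix reduction or structure theory
of optimal covers, and no auxiliary weight or limit. Arbitrary zeros are
handled by one application of K\"onig's theorem.

\section{Preliminaries}\label{S:prel}

By a \emph{graph} we mean a bipartite multigraph with nonnegative edge
costs, in which only finitely many edges have cost below any given bound.
The vertices on the two sides are called rows and columns. A $k$-assignment
is a matching with $k$ edges, and it \emph{uses} the endpoints of these
edges. We write $f_k(G)$ for the least cost of a $k$-assignment in $G$, with
$f_0(G)=0$. Deletion of an edge $e$ or a column $c$ is written $G-e$ or
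$G-c$.

\subsection{Probabilistic preliminaries}\label{SS:prob}

Given a standard RAP $P$, let $\Pi$ be a Poisson process on
$\{1,\dots,m\}\times\{1,\dots,n\}\times(0,\infty)$ with rate 1 on each of
the $mn$ half-lines. Form a graph $G$ with a \emph{positive edge} of cost
$x$ from row $r$ to column $c$ for each $(r,c,x)\in\Pi$, and a \emph{zero
edge} of cost 0 for each position in $Z$. Among parallel edges only the
cheapest matters, and the costs of the cheapest edges are distributed as
the matrix of $P$. Hence
\[
\Ex f_k(G)=E(P),\qquad \Ex f_{k-1}(G-c)=E(P_c),
\]
where $P_c$ denotes $P$ with column $c$ removed and $k$ replaced by $k-1$.
These expectations are finite, being at most $k$. If $k=1$, then
$E(P_c)=0$.

Almost surely, different finite sets of positive edges have different
total costs. We assume this throughout. It follows that in any graph formed
from the edges of $G$, \emph{all optimal $k$-assignments have the same
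positive edges}.

We use two standard facts, see \cite[Chapters 4 and 5]{LP17}. First, given
the columns and the costs of all positive edges, their rows are independent
and uniform on $\{1,\dots,m\}$. Second, the \emph{Mecke equation} says that
for measurable $h\ge0$,
\begin{equation}\label{eq:Mecke}
\Ex\sum_{e\in\Pi}h(e,\Pi\setminus\{e\})
=\sum_{r=1}^m\sum_{c=1}^n\int_0^\infty\Ex\, h((r,c,x),\Pi)\,dx.
\end{equation}

\subsection{Covers}\label{SS:covers}

A \emph{cover} of $Z$ is a set of rows and columns that together contain
all positions in $Z$. It is a \emph{$(k-1)$-cover} if it has $k-1$ members.
The subsets of $(k-1)$-covers are the \emph{partial $(k-1)$-covers}. Since a
cover can be enlarged, every subset of a cover with at most $k-1$ members
is a partial $(k-1)$-cover.

We need K\"onig's theorem in its augmenting path form
\cite[Chapter 1]{LP86}.

\begin{Thm}[K\"onig]\label{T:Konig}
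Let $\mu$ be a matching in a finite bipartite graph. Either some set of
$|\mu|$ vertices meets all edges, or some matching with $|\mu|+1$ edges uses
all the vertices that $\mu$ uses.
\end{Thm}

\section{Combinatorics of merging rows}\label{S:merge}

Call a row of a graph \emph{essential} if every optimal $k$-assignment uses
it. To \emph{merge rows} in a graph $H$ is to partition the rows into classes
and replace each class by a single row, keeping all edges and their costs.
The $k$-assignments of the merged graph are those $k$-assignments of $H$
that use at most one row from each class.

\begin{Lemma}\label{L:merge}
Let $H'$ be obtained from $H$ by merging rows. If $r$ is essential in $H$,
then the class of $r$ is essential in $H'$.
\end{Lemma}

\begin{proof}
Suppose that an optimal $k$-assignment $\nu$ of $H'$ uses no row in the class
of $r$. Let $\mu$ be optimal in $H$. As a subgraph of $H$, the symmetric
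difference $\mu\triangle\nu$ consists of disjoint alternating paths and
cycles, and one of the paths starts at $r$ with an edge of $\mu$. If this
path has even length, let $T$ be its set of edges. Otherwise it ends at a
column and has one more edge from $\mu$ than from $\nu$. Since $|\mu|=|\nu|$,
another of the paths then begins and ends with an edge of $\nu$, and we let
$T$ be the set of edges of both paths.

In either case $\mu\triangle T$ and $\nu\triangle T$ are $k$-assignments of
$H$, and
\[
\cost(\mu\triangle T)+\cost(\nu\triangle T)=\cost(\mu)+\cost(\nu).
\]
As $\mu\triangle T$ avoids the essential row $r$, it costs strictly more than
$\mu$. Hence $\nu\triangle T$ costs strictly less than $\nu$. But $r$ is the
only row used by $\nu\triangle T$ and not by $\nu$, so $\nu\triangle T$ is a
$k$-assignment of $H'$. This contradicts the optimality of $\nu$.
\end{proof}

\section{The expected number of revealed edges}\label{S:reveal}

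The cover formula will follow from this recursion.

\begin{Thm}\label{T:rec}
For every standard RAP,
\begin{equation}\label{eq:rec}
m\sum_{c=1}^n\bigl(E(P)-E(P_c)\bigr)
=\sum_{i=0}^{k-1}\frac{d_{i,0}(P)}{\binom{m-1}{i}}.
\end{equation}
\end{Thm}

We show that both sides equal the expected number of steps in the following
procedure. To \emph{hide} a positive edge of $G$ is to detach it from its row
and attach it to a new \emph{private row}, which has no other edges. Its
column and its cost are unchanged. To \emph{reveal} the edge is to merge its
private row with its original row.

Let $G_0$ be $G$ with all positive edges hidden. For $t=0,1,\dots$, if the
optimal $k$-assignments of $G_t$ contain hidden edges, reveal the cheapest of
these edges and call the result $G_{t+1}$. If they contain none, stop and put
$N=t$. Let $R_t$ be the set of original rows of the first $t$ revealed edges.

\begin{Lemma}\label{L:stop}
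Having reached $G_t$, the procedure continues if and only if $R_t$ is a
partial $(k-1)$-cover of $Z$.
\end{Lemma}

\begin{proof}
A $(k-1)$-cover containing $R_t$ meets every zero edge and every revealed
edge. If such a cover exists, every $k$-assignment of $G_t$ therefore contains
a hidden edge, and the procedure continues.

Conversely, suppose that an optimal $k$-assignment $\mu$ of $G_t$ contains a
hidden edge. A hidden edge in an optimal assignment belongs to all of them,
so its private row is essential. This applied to each revealed edge just
before it was revealed. By Lemma \ref{L:merge}, all rows of $R_t$ are thus
essential in $G_t$.

Let $Z'$ be the graph of zero edges in rows outside $R_t$, and let
$\mu_0=\mu\cap Z'$. Then $\mu\setminus\mu_0$ consists of one edge at each row
of $R_t$ and at least one hidden edge. Hence all rows used by
$\mu\setminus\mu_0$ are essential, and
\[
|R_t|+|\mu_0|\le k-1.
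\]

Suppose that $Z'$ has a matching $\mu_1$ that uses the columns of $\mu_0$ and
exactly one further column $c$. In $\mu$, replace $\mu_0$ by $\mu_1$ and
delete one edge of $\mu\setminus\mu_0$, choosing the edge at $c$ if there is
one. The result is a $k$-assignment that costs no more than $\mu$ and avoids
an essential row, which is impossible. By Theorem \ref{T:Konig}, some
$|\mu_0|$ rows and columns therefore cover $Z'$. Together with $R_t$ they
form a cover of $Z$ with at most $k-1$ members.
\end{proof}

\begin{Lemma}\label{L:which}
Suppose that the procedure stops. A positive edge $e$ at column $c$ is among
the revealed edges if and only if
\begin{equation}\label{eq:which}
\cost(e)<f_k(G-e)-f_{k-1}(G-c).
\end{equation}
\end{Lemma}

\begin{proof}
Let $H$ be $G$ with only $e$ hidden. The best $k$-assignment of $H$ with $e$
costs $\cost(e)+f_{k-1}(G-c)$, and the best one without $e$ costs $f_k(G-e)$.
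So \eqref{eq:which} says that the private row of $e$ is essential in $H$. Note
that as long as $e$ is hidden in $G_t$, the graph $H$ arises from $G_t$ by
merging rows, with the private row of $e$ in a class by itself.

If $e$ is revealed in the step from $G_t$ to $G_{t+1}$, then its private row is
essential in $G_t$, and by Lemma \ref{L:merge} also in $H$. If $e$ is never
revealed, take an optimal $k$-assignment of $G_N$. It has no hidden edges, so
it avoids $e$ and is a $k$-assignment of $H$. It is optimal in $H$, since every
$k$-assignment of $H$ is one of $G_N$. So the private row of $e$ is not
essential in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rec}]
Condition on the columns and costs of all positive edges. Whether the
procedure continues, and which edge it reveals next, is then determined by the
rows revealed so far. The row of the next edge is therefore uniform and
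independent of the past. If the procedure stops, continue with fresh uniform
draws. Then for all $t\ge0$, $R_t$ is the set of the first $t$ terms of a
sequence of independent uniform rows.

Partial $(k-1)$-covers are closed under taking subsets. By Lemma
\ref{L:stop}, $N$ is thus the number of $t\ge0$ for which $R_t$ is a partial
$(k-1)$-cover. By symmetry, the sequence $R_0,R_1,\dots$ visits a given set of
$i<m$ rows with probability $1/\binom mi$. If it does, it stays there for
$m/(m-i)$ steps on average. Hence
\begin{equation}\label{eq:first}
\Ex N=\sum_{i=0}^{k-1}\frac{d_{i,0}(P)}{\binom mi}\cdot\frac m{m-i}
=\sum_{i=0}^{k-1}\frac{d_{i,0}(P)}{\binom{m-1}{i}}.
\end{equation}
In particular the procedure stops almost surely.

By Lemma \ref{L:which}, $N$ is also the number of $e\in\Pi$ that satisfy
\eqref{eq:which}. Since $G-c=(G-e)-c$, the right hand side of
\eqref{eq:which} is a function of $c$ and $\Pi\setminus\{e\}$. The Mecke
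equation \eqref{eq:Mecke} gives
\begin{equation}\label{eq:second}
\begin{split}
\Ex N&=m\sum_{c=1}^n\int_0^\infty
\Pr\bigl(x<f_k(G)-f_{k-1}(G-c)\bigr)\,dx\\
&=m\sum_{c=1}^n\bigl(E(P)-E(P_c)\bigr).
\end{split}
\end{equation}
Here we used that $f_k(G)\ge f_{k-1}(G-c)$, which holds because every
$k$-assignment has $k-1$ edges that avoid $c$. Comparing \eqref{eq:first} with
\eqref{eq:second} proves the theorem.
\end{proof}

\section{Proof of the cover formula}\label{S:cover}

\begin{proof}[Proof of Theorem \ref{T:cover}]
Let $(X,Y)$ range over the partial $(k-1)$-covers of $Z$, where $X$ is the set
of rows and $Y$ the set of columns, and put
\[
w(X,Y)=\frac1{\binom{m-1}{|X|}\binom{n-1}{|Y|}}.
\]
We prove by induction on $k$ that $mnE(P)=\sum w(X,Y)$, which is
\eqref{eq:cover}. First we claim that for each column $c$,
\begin{equation}\label{eq:ind}
mE(P_c)=\sum_{(X,Y):\,c\in Y}\frac{w(X,Y)}{|Y|}.
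\end{equation}
For $k=1$ both sides vanish. For $k\ge2$, the partial $(k-2)$-covers of the
zeros of $P_c$ are exactly the pairs $(X,Y\setminus\{c\})$ with $c\in Y$. Since
$(n-1)\binom{n-2}{|Y|-1}=|Y|\binom{n-1}{|Y|}$, equation \eqref{eq:ind} is the
induction hypothesis for $P_c$.

Summing \eqref{eq:ind} over $c$ counts each $w(X,Y)$ with $Y\ne\emptyset$ once.
The right hand side of \eqref{eq:rec} is the sum of the $w(X,Y)$ with
$Y=\emptyset$. Adding the two identities gives $mnE(P)=\sum w(X,Y)$.
\end{proof}

\section{Further results}\label{S:further}

\subsection{A shortcut when there are no zeros}

Theorems \ref{T:Parisi} and \ref{T:CS} can be deduced from Lemma
\ref{L:merge} by symmetry, without the Poisson process or the procedure. The
argument is a variant of \cite{W09} in which $s$ ordinary rows take the place
of one row of vanishing weight.

Let $Z=\emptyset$, and regard the matrix $A$ of $P$ as a graph. Put
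$v_c=f_k(A)-f_{k-1}(A-c)\ge0$ and $V=v_1+\dots+v_n$. Append $s$ new rows of
independent exponential entries with mean 1. The optimal $k$-assignment,
which is almost surely unique, uses a new row if and only if some new entry is
smaller than the $v_c$ of its column. Indeed, such an entry improves on
$f_k(A)$. Conversely, if a new row is used, merge all new rows into one. By
Lemma \ref{L:merge} the merged row is essential, so a single new entry improves
on $f_k(A)$.

Given $A$, the new rows are therefore all avoided with probability $e^{-sV}$.
By symmetry, the rows used form a uniformly random $k$-subset of the $m+s$
rows. Hence
\[
\Ex\, e^{-sV}=\frac{\binom mk}{\binom{m+s}k}
=\prod_{i=0}^{k-1}\frac{m-i}{m-i+s},\qquad s=0,1,2,\dots
\]
The law of the bounded variable $e^{-V}$ is determined by its moments, so $V$
is distributed as a sum of independent exponential variables of rates
$m,m-1,\dots,m-k+1$. Taking means and using the symmetry of the columns,
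\[
E(P)-E(P_c)=\frac1n\sum_{i=0}^{k-1}\frac1{m-i}.
\]
Iteration gives \eqref{eq:CS}.

\subsection{Weighted rows and columns}

The double count also gives the weighted formula of \cite{LW03,W05}. Let the
entry at $(r,c)\notin Z$ have rate $a_rb_c$, where the weights are positive
with sums $a$ and $b$, and give $\Pi$ the rates $a_rb_c$. For a proper subset $X$
of the rows, let $\alpha(X)$ be the probability that sampling rows in proportion
to their weights visits $X$, divided by $\sum_{r\notin X}a_r$. Define $\beta(Y)$
in the same way for the columns, and $\beta_c(Y)$ for the columns other than $c$.

Lemmas \ref{L:stop} and \ref{L:which} are deterministic and still apply. The
two evaluations of $\Ex N/a$ now give
\[
\sum_c b_c\bigl(E(P)-E(P_c)\bigr)=\sum_X\alpha(X),
\]
where $X$ ranges over the partial $(k-1)$-covers consisting of rows only. We have
$b\beta(\emptyset)=1$, and conditioning on the first column drawn gives
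$b\beta(Y)=\sum_{c\in Y}b_c\beta_c(Y\setminus\{c\})$ for $Y\ne\emptyset$. The
induction of Section \ref{S:cover} then yields
\[
E(P)=\sum_{(X,Y)}\alpha(X)\beta(Y),
\]
summed over all partial $(k-1)$-covers of $Z$.

\begin{thebibliography}{BCR02}

\bibitem[A01]{A01} D.~Aldous, \emph{The $\zeta(2)$ limit in the random
assignment problem}, Random Structures Algorithms \textbf{18} (2001), 381--418.

\bibitem[BCR02]{BCR02} M.~W.~Buck, C.~S.~Chan and D.~P.~Robbins, \emph{On the
expected value of the minimum assignment}, Random Structures Algorithms
\textbf{21} (2002), 33--58.

\bibitem[CS99]{CS99} D.~Coppersmith and G.~B.~Sorkin, \emph{Constructive bounds
and exact expectations for the random assignment problem}, Random Structures
Algorithms \textbf{15} (1999), 113--144.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose, \emph{Lectures on the Poisson
Process}, Cambridge University Press, 2017.

\bibitem[LW00]{LW00} S.~Linusson and J.~W\"astlund, \emph{A generalization of
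the random assignment problem}, arXiv:math/0006146.

\bibitem[LW03]{LW03} S.~Linusson and J.~W\"astlund, \emph{A proof of a
conjecture of Buck, Chan and Robbins on the random assignment problem},
arXiv:math/0307357.

\bibitem[LW04]{LW04} S.~Linusson and J.~W\"astlund, \emph{A proof of Parisi's
conjecture on the random assignment problem}, Probab. Theory Related Fields
\textbf{128} (2004), 419--440; arXiv:math/0303214.

\bibitem[LP86]{LP86} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory},
North-Holland, 1986.

\bibitem[MP85]{MP85} M.~M\'ezard and G.~Parisi, \emph{Replicas and
optimization}, J. Physique Lett. \textbf{46} (1985), 771--778.

\bibitem[NPS05]{NPS05} C.~Nair, B.~Prabhakar and M.~Sharma, \emph{Proofs of the
Parisi and Coppersmith--Sorkin random assignment conjectures}, Random Structures
Algorithms \textbf{27} (2005), 413--444.

\bibitem[P98]{P98} G.~Parisi, \emph{A conjecture on random bipartite matching},
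arXiv:cond-mat/9801176.

\bibitem[W05]{W05} J.~W\"astlund, \emph{A proof of a conjecture of Buck, Chan,
and Robbins on the expected value of the minimum assignment}, Random Structures
Algorithms \textbf{26} (2005), 237--251.

\bibitem[W08]{W08} J.~W\"astlund, \emph{Random matching problems on the complete
graph}, Electron. Commun. Probab. \textbf{13} (2008), 258--265.

\bibitem[W09]{W09} J.~W\"astlund, \emph{An easy proof of the $\zeta(2)$ limit in
the random assignment problem}, Electron. Commun. Probab. \textbf{14} (2009),
261--269.

\bibitem[W10]{W10} J.~W\"astlund, \emph{The mean field traveling salesman and
related problems}, Acta Math. \textbf{204} (2010), 91--150.

\bibitem[W26]{W26} J.~W\"astlund, \emph{Moment generating functions in
combinatorial optimization: Bipartite matching}, arXiv:2602.07563.

\end{thebibliography}

\end{document}
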